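# Structurable tori and graded-simple structurable algebras over arbitrary abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allison, Faulkner and Yoshii listed the structurable tori with nontrivial involution graded by $\mathbb Z^n$. We classify these tori for every abelian grading group, over every field of characteristic $\ne2,3$, with a complete set of isomorphism invariants. In characteristic $0$ or $>7$ we then drop the torus axioms. A graded-simple structurable algebra with nontrivial involution, with no finiteness assumption, either comes from a hermitian form or is free of rank at most $64$ over its centre.

## 1. Results

Let $F$ be a field of characteristic $\neq 2,3$, with algebraic closure $\bar F$, and let $G$ be an abelian group. Unless stated otherwise, algebras are unital and have an involution $x\mapsto\bar x$. Subalgebras, ideals, gradings and isomorphisms respect the involution, and isomorphisms of graded algebras preserve degrees.

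Write $A_+$ and $A_-$ for the symmetric and skew elements. The centre $Z(A)$ consists of the symmetric elements that commute and associate with everything.

An algebra is *structurable* if the operators $V_{x,y}z=(x\bar y)z+(z\bar y)x-(z\bar x)y$ satisfy
$$[V_{x,y},V_{z,w}]=V_{V_{x,y}z,\,w}-V_{z,\,V_{y,x}w}.$$
A *$G$-torus* is a $G$-graded structurable algebra such that:

- $\dim A^g\le1$ for all $g$, and the support $S$ generates $G$;
- each $0\neq x\in A^g$ has an inverse $y\in A^{-g}$, meaning $xy=yx=1$ and $[L_x,L_y]=[R_x,R_y]=0$.

### Previous work

Allison, Faulkner and Yoshii [AFY], completing [AY], listed the tori with $A_-\ne0$ for $G=\mathbb Z^n$, up to a change of grading group. They do not decide when two graded algebras obtained from the list are isomorphic. The closest other results I know are these.

- Allison [A3] studied the ungraded isomorphism problem for the associated Lie tori, for $G=\mathbb Z^n$ and $F=\bar F$ of characteristic $0$.
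- Azam, Yoshii and Yousofzadeh [AYY] treated torsion-free $G$ when the involution is trivial.
- Aranda, Elduque and Kochetov [AEK] proved that, over $\bar F$, the Brown algebra has a unique $\mathbb Z_4^3$-grading with one-dimensional components, up to equivalence.
- Finite-dimensional central simple structurable algebras were classified by Allison and Smirnov [A1, Sm]. See Stavrova [St] for characteristic $5$.

### What is new

The *pattern* of a torus $A$ is the pair
$$S_-=\operatorname{supp}A_-,\qquad P=\{(g,h):A^gA^h\neq0\}.$$
It determines $S$. It also determines the *universal group* $U$, the abelian group with generators $[g]$ for $g\in S$ and relations $[g]+[h]=[g+h]$ for $(g,h)\in P$. For $d\in\operatorname{Hom}(U,\bar F^\times/F^\times)$, the *twist* of $A$ by $d$ is the $F$-algebra
$$A[d]=\bigoplus_{g\in S}d([g])A^g\subset A\otimes\bar F.$$

Section 2 defines the *standard* tori. These are the hermitian tori $\mathcal H(M,\varepsilon,S)$, and the pull-backs $p^*T$ of ten finite-dimensional models $T$ along surjections $p:G\to G_T$. One model, $\mathrm{Br}_\iota$, requires a square root $\iota\in F$ of $-1$.

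**Theorem A.** *Let $G$ be any abelian group, and consider $G$-tori over $F$ with $A_-\neq0$.*

*(a) Up to isomorphism, they are exactly the twists of the standard tori. If $F=\bar F$, they are all standard.*

*(b) Two of them become isomorphic over $\bar F$ if and only if they have the same pattern, with one exception. The pattern of $p^*\mathrm{Br}_\iota$ belongs to exactly two classes over $\bar F$, those of $p^*\mathrm{Br}_{\pm\iota}$. It occurs over $F$ if and only if $-1$ is a square in $F$.*

*(c) Twisting gives a bijection from $\operatorname{Ext}(U,F^\times)$ to the isomorphism classes of tori that become isomorphic to $A$ over $\bar F$. The group $U$ is as follows.*

- *For $p^*T$ it is $G$, except that it is $G\oplus\mathbb Z_2$ when $T=D_5'$.*
- *For $\mathcal H(M,\varepsilon,S)$ it is obtained from $M$ by adjoining an element $u_i$ with $2u_i=2\rho_i$ for each coset $\rho_i+M\neq M$ in $S$.*

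**Theorem B.** *Let $\operatorname{char}F$ be $0$ or $>7$. Let $A$ be a $G$-graded-simple structurable algebra with $A_-\ne0$. The group $G$ and the dimensions of the components are arbitrary. Then at least one of the following holds.*

*(i) $A$ is the algebra of a nondegenerate graded hermitian form over a graded-simple associative algebra $B$ with $B_-\neq0$. The module may be zero.*

*(ii) $A$ is free of rank at most $64$ over its centre, and a pull-back of $A$ becomes a finite-dimensional central simple structurable algebra when its centre is extended to a suitable field.*

*Every algebra in (i) is graded-simple, and the bound $64$ is sharp.*

Theorem A builds on [AFY], and Theorem B on Zelmanov's theorem [Z]. I know of no earlier statement of Theorem B, even for $G=0$. It does not cover characteristics $5$ and $7$, and it does not enumerate the gradings in (ii).

## 2. The standard tori

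### Pull-backs

For a surjection $\pi:H\to G$, the pull-back (or loop algebra) of a $G$-graded algebra $A$ is
$$\pi^*A=\bigoplus_{h\in H}A^{\pi h}t^h\subset A\otimes F[H].$$
The torus axioms can be checked on homogeneous elements, so $\pi^*A$ is a torus if and only if $A$ is.

For a torus $A$, the support $\Gamma(A)$ of the centre is a subgroup. If a subgroup $H\subset G$ is generated by $H\cap S$, then $A^H=\bigoplus_{h\in H}A^h$ is an $H$-torus.

The next lemma is a case of the loop algebra correspondence of [ABFP].

**Lemma 1.** *Let $F=\bar F$, and let $\pi:H\to G$ be surjective. An $H$-torus $A'$ with $\ker\pi\subset\Gamma(A')$ is isomorphic to $\pi^*A$ for a $G$-torus $A$, which is unique up to isomorphism.*

*Proof.* The algebra $A'^{\ker\pi}$ is a commutative twisted group algebra. Since $F^\times$ is divisible, it has a homogeneous basis with $z_\kappa z_{\kappa'}=z_{\kappa+\kappa'}$. Let $A$ be the quotient of $A'$ by all $z_\kappa-1$. Each $A'^h$ maps bijectively to $A^{\pi h}$, so $A'\cong\pi^*A$.

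An isomorphism $\pi^*A\to\pi^*A_1$ multiplies the elements $t^\kappa$ by a character of $\ker\pi$. Extend this character to $H$ and rescale the isomorphism by its inverse. The new isomorphism fixes each $t^\kappa$, so it induces $A\cong A_1$. ∎

### Hermitian algebras

Let $B$ be associative, let $X$ be a left $B$-module, and let $k:X\times X\to B$ be hermitian and linear in its first argument. The *algebra of $k$* is $B\oplus X$ with
$$(b+x)(c+y)=bc+k(y,x)+\bar b\cdot y+c\cdot x,\qquad \overline{b+x}=\bar b+x.\tag{1}$$
It is structurable [A1, §8]. The paper [AFY] uses the opposite product, which gives an isomorphic algebra.

A decomposition $A=B\oplus X$ has this form exactly when $B$ is an associative subalgebra and
$$X\subset A_+,\quad XB\subset X,\quad XX\subset B,\quad x(bc)=(xc)b,\quad x(yb)=b(xy)\tag{2}$$
for $b,c\in B$ and $x,y\in X$. Indeed, put $b\cdot x=xb$ and $k(y,x)=xy$. We call such a decomposition *hermitian*.

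A torus is *hermitian over $M$* if $M$ is a subgroup with $2G\subset M\subset S$ and $A^M\oplus A^{G\setminus M}$ is a hermitian decomposition.

A *hermitian datum* $(M,\varepsilon,S)$ consists of:

- a subgroup $M\supset2G$;
- a union $S\supset M$ of cosets of $M$ that generates $G$;
- a nonconstant map $\varepsilon:M\to\{\pm1\}$ such that $\varepsilon(2g)=1$ for $g\in S$ and $\beta(m,n)=\varepsilon(m+n)\varepsilon(m)\varepsilon(n)$ is bimultiplicative.

Then $\varepsilon=(-1)^q$ for a quadratic form $q$ on $M/2M$. Choose a bilinear form $c$ with $c(m,m)=q(m)$. Let $B$ have basis $x_m$ ($m\in M$), with
$$x_mx_n=(-1)^{c(m,n)}x_{m+n},\qquad \bar x_m=\varepsilon(m)x_m.$$
Choose representatives $\rho_i$ of the cosets in $S\setminus M$. Let $X$ be free on elements $v_i$ of degree $\rho_i$, and put $k(v_i,v_j)=\delta_{ij}x_{2\rho_i}$.

We write $\mathcal H(M,\varepsilon,S)$ for the algebra of $k$. It is a torus: by (1), a nonzero homogeneous $x\in X$ has inverse $k(x,x)^{-1}\cdot x$.

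**Lemma 2.** *Let $F=\bar F$. A torus with $A_-\neq0$ that is hermitian over $M$ is isomorphic to $\mathcal H(M,\varepsilon,S)$, where $\varepsilon(m)$ is the sign of the involution on $A^m$.*

*Proof.* The algebra $B=A^M$ is a twisted group algebra. Applying the involution to a product shows that its commutation factor is $\beta$. Two cocycles with the same commutation factor differ by a symmetric cocycle, which is a coboundary because $F^\times$ is divisible. So $\varepsilon$ determines $B$.

The module $X$ is free on elements $v_i\in A^{\rho_i}$, one for each coset in $S\setminus M$. They are orthogonal for degree reasons. Since $v_i^{-1}\in B\cdot v_i$, the symmetric element $k(v_i,v_i)$ is nonzero. Thus squares of nonzero homogeneous elements are nonzero and symmetric, so $\varepsilon(2g)=1$ on $S$. Finally, rescale $v_i$ so that $k(v_i,v_i)=x_{2\rho_i}$. ∎

### The ten models

Let $C_k=\mathrm{CD}(F,1,\dots,1)$ be the Cayley–Dickson algebra of dimension $2^k$, with its $\mathbb Z_2^k$-grading and canonical involution. Put
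$$O_k=C_3\otimes C_k\qquad(0\le k\le3).$$

For the other six models let $E=F[s]$, with $s^2=1$, $\bar s=-s$ and $\deg s=\sigma$. Each model is $E\oplus W$, where $W$ is an $E$-module with a hermitian form $h$ and a symmetric bi-semilinear product $\diamond$. The operations are
$$(a+x)(b+y)=ab+h(x,y)+ay+\bar bx+x\diamond y,\qquad\overline{a+x}=\bar a+x.$$

**The models $D_4,D_5,D_6,D_5'$.** Let $J_n$ be the Jordan algebra of symmetric elements of $C_2\otimes C_2\otimes C_{n-4}$, graded by $V_n=\mathbb Z_2^n$. Let $J_n'$ be the sum of its components of nonzero degree, and put $W=E\otimes J_n'$. The $F$-component of the Jordan product on $J_n'$ extends to $h$, and the $J_n'$-component extends to $\diamond$.

This defines $D_n$, graded by $V_n\oplus\langle\sigma\rangle$. The model $D_5'$ is $D_5$ with its grading coarsened by the projection $V_5\to V_4$.

**The models $\mathrm{Br}_\iota,\mathrm{Br}_0$.** Let $\lambda_1,\lambda_2,\lambda$ be the basis of $\mathbb Z_4^3$. Put $\lambda_3=-\lambda_1-\lambda_2$ and $\sigma=2\lambda$. Let $C=\mathrm{CD}(E,1,1,s)$ be the octonion algebra over $E$ with generators $v_1,v_2,v$ of degrees $2\lambda_1,2\lambda_2,\lambda$, and put $v_3=(v_1v_2)^{-1}$. Let $\theta$ be the semilinear automorphism of $C$ that fixes $v_1,v_2$ and sends $v$ to $\iota v$.

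Let $W$ be the hermitian $3\times3$ matrices over $C$, with the usual trace form $\operatorname{tr}$ and cross product $\times$. Grade it by $\deg a[ij]=\deg a+\lambda_i+\lambda_j$. With $n$ the norm of $C$ and $(i,j,k)$ cyclic, put
$$\psi(a[ii])=\theta(a)n(v_i)[ii],\qquad\psi(a[jk])=-(v_j\theta(a))v_k[jk],$$
$$h(x,y)=\operatorname{tr}(x,\psi y),\qquad x\diamond y=\psi x\times\psi y=\psi^{-1}(x\times y).$$
This defines $\mathrm{Br}_\iota$; see [AFY, §12]. Using $\mathrm{CD}(E,1,1)$ in place of $C$ defines $\mathrm{Br}_0$. It is graded by $\langle\lambda_1,\lambda_2,\sigma\rangle$ and does not require $\iota$.

| $T$ | $G_T$ | $\dim T$ | $\dim T_-$ |
|---|---|---|---|
| $O_0,O_1,O_2,O_3$ | $\mathbb Z_2^3,\mathbb Z_2^4,\mathbb Z_2^5,\mathbb Z_2^6$ | $8,16,32,64$ | $7,8,10,14$ |
| $D_4,D_5,D_6$ | $\mathbb Z_2^5,\mathbb Z_2^6,\mathbb Z_2^7$ | $20,32,56$ | $1$ |
| $D_5'$ | $\mathbb Z_2^5$ | $32$ | $1$ |
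| $\mathrm{Br}_0$ | $\mathbb Z_4^2\oplus\mathbb Z_2$ | $32$ | $1$ |
| $\mathrm{Br}_\iota$ | $\mathbb Z_4^3$ | $56$ | $1$ |

In a model, $S_-$ is either $\{\sigma\}$ or $(\mathbb Z_2^3\cup\mathbb Z_2^k)\setminus0$. No nonzero translation preserves these sets. Translation by a central degree always preserves $S_-$, so in $p^*T$ we have
$$\ker p=\Gamma(p^*T)=\{g:g+S_-=S_-\}.\tag{3}$$

### The input from [AFY]

The models are obtained from the nonassociative tori of class I and the tori of classes III(b) and III(c) in [AFY], by setting the Laurent generators of the centre equal to $1$. In particular they are tori. We use two facts, both for $F=\bar F$.

**(F1)** *A $\mathbb Z^n$-torus with $A_-\ne0$ is hermitian over some subgroup or is isomorphic to some $p^*T$.* This restates Theorems 5.19, 6.2, 9.1, 10.6 and 13.3 of [AFY].

**(F2)** *Let $p$ be the coordinatewise reduction from $\mathbb Z^3$. A $\mathbb Z^3$-torus with the pattern of $p^*\mathrm{Br}_0$ is isomorphic to it. One with the pattern of $p^*\mathrm{Br}_\iota$ is isomorphic to one of $p^*\mathrm{Br}_{\pm\iota}$.*

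Fact (F2) is what the proof of [AFY, Theorem 13.3] establishes. That proof starts from any basis satisfying the conditions of Lemma 13.2 there, which are conditions on the pattern. It produces a degree-preserving isomorphism with the torus built from some elements $w_i$ and some $\iota$. The proof of Theorem 12.5 there removes the dependence on the $w_i$, again by a degree-preserving isomorphism.

## 3. Arbitrary grading groups

**Proposition 3.** *If $F=\bar F$, every $G$-torus with $A_-\neq0$ is standard.*

*Proof.* Suppose first that there is a surjection $\pi:\mathbb Z^n\to G$. Apply (F1) to $\pi^*A$, whose centre has support containing $\ker\pi$.

If $\pi^*A\cong p^*T$, then $p=p'\pi$ for some $p'$ by (3), and $A\cong p'^*T$ by Lemma 1. If $\pi^*A$ is hermitian over $M$, then no nonzero $x\in X$ is central, because $sx=-xs\ne0$ for nonzero homogeneous skew $s$. So $\ker\pi\subset M$, and by (2) the torus $A$ is hermitian over $\pi(M)$.

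For general $G$, let $H$ range over the subgroups generated by finite subsets of $S$ that meet $S_-$. These subgroups form a directed family with union $G$, and each $A^H$ is standard.

Suppose every $A^H$ is hermitian. Consider the subsets $M\subset G$ such that $A^H$ is hermitian over $M\cap H$. They form a nonempty subset of the compact space $\{0,1\}^G$. This subset is closed, since any failure of the conditions involves only finitely many degrees. By (2), it shrinks as $H$ grows. So one $M$ works for all $H$. Then $A$ is hermitian over $M$, and Lemma 2 applies.

Otherwise some $A^{H_0}$ is not hermitian. Then $A^H$ is a pull-back of a model for every $H\supset H_0$. Put $\Gamma_H=\Gamma(A^H)$, so that $[H:\Gamma_H]\le128$. Choose $H_1\supset H_0$ for which this index is maximal. For $H'\supset H\supset H_1$ we have $\Gamma_{H'}\cap H\subset\Gamma_H$, and so
$$[H:\Gamma_H]\le[H:\Gamma_{H'}\cap H]\le[H':\Gamma_{H'}].$$
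Thus the index is nondecreasing, and maximality forces equalities. Hence $\Gamma_{H'}\cap H=\Gamma_H$ and $H'=H+\Gamma_{H'}$.

It follows that $\Gamma=\Gamma(A)$ satisfies $\Gamma\cap H_1=\Gamma_{H_1}$ and $G=H_1+\Gamma$. By Lemma 1, $A$ is the pull-back of a $G/\Gamma$-torus. The pull-back of this torus to $H_1$ is $A^{H_1}$. By the uniqueness in Lemma 1, it is a model, up to an identification of grading groups. ∎

## 4. Symmetries and universal groups

**Lemma 4.** *The groups $U$ are as stated in Theorem A(c). If $F=\bar F$ and $T$ is $O_k$, $D_n$ or $D_5'$, then every automorphism of $G_T$ that preserves the pattern is induced by an algebra automorphism of $T$ permuting the components.*

*Proof.* **The models $O_k$.** Here $P=G_T\times G_T$, so $U=G_T$. An automorphism preserving $S_-$ preserves both factors of $\mathbb Z_2^3\oplus\mathbb Z_2^k$, or exchanges them when $k=3$. The exchange is induced by the tensor flip. In $C_k$, homogeneous elements of square $1$ whose degrees form a basis are again Cayley–Dickson generators. So all of $\mathrm{GL}_k(\mathbb Z_2)$ is induced over $\bar F$.

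**The models $D_n$.** Let $(-1)^q$ be the sign of the involution on $C_2^{\otimes3}$. Then $q$ is a nondegenerate quadratic form of Witt index $2$ on $V_6$. We have $V_4\subset V_5=V_4\oplus\langle r\rangle=r^\perp$, with $q(r)=1$.

Call the nonzero zeros of $q$ *points*, and the triples of points with sum zero *lines*. The support of $J_n$ is the set of zeros of $q$ in $V_n$. In $D_n$ we have $(g,h)\in P$ exactly when $g,h,g+h\in S$.

We need one property of the classical double-six:

> If $q(a)=1$, the collinearity graph on the points of $V_6\setminus a^\perp$ is connected and bipartite.

To see this, use coordinates in which $q(x)=\binom{\operatorname{wt}x}2\bmod2$. This form is nondegenerate and has $28$ zeros, so it has the right type. By Witt's theorem we may take $a=(1,\dots,1)$. The points outside $a^\perp$ are then the $e_i$ and the $a+e_j$. The collinear pairs among them are $\{e_i,a+e_j\}$ with $i\ne j$. This proves the property.

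The group $U/\langle[\sigma]\rangle$ is generated by the points. Each has order at most $2$, and each line sums to zero. The nine points of $V_4$ form a $3\times3$ grid, so four of them generate.

For $n=5,6$, the collinearity graph on the points of $V_n\setminus V_{n-1}$ is connected. For $n=6$ this was just shown. For $n=5$, these points are $r+u$ with $u$ nonzero in one of the two anisotropic planes of $V_4$, and the graph is $K_{3,3}$. The third point on each edge lies in $V_{n-1}$, so one more generator suffices at each step. Hence $|U|\le2^{n+1}$, and the surjection $U\to G_T$ is bijective.

An automorphism of the pattern fixes $\sigma$ and induces an isometry of $V_n$. By Lemma 2 with $S=M$, isometries lift to $C_2\otimes C_2\otimes C_{n-4}$, and hence to $D_n$. It remains to lift the maps $g\mapsto g+\chi(g)\sigma$, with $\chi\in\operatorname{Hom}(V_n,\mathbb Z_2)$ and $\chi(\sigma)=0$. By restriction we may assume that $n=6$ and $\ker\chi=a^\perp$ with $a\neq0$.

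There are signs $\eta(u)$ on the points whose product over a line is $1$ if the line lies in $a^\perp$, and $-1$ otherwise:

- If $q(a)=1$, put $\eta=-1$ exactly on one part of the bipartite graph.
- If $q(a)=0$, put $\eta=-1$ everywhere except at $a$. The lines in $a^\perp$ are those through $a$, since the Witt index is $2$.

Put $c_u=\eta(u)(\iota s)^{\chi(u)}\in E$, where $\iota^2=-1$. Then $c_u\bar c_u=1$, and $c_uc_vc_w=1$ on every line. The map that fixes $E$ and multiplies $E\otimes J_6^u$ by $c_u$ therefore preserves $h$ and $\diamond$. It is the required lift.

**The model $D_5'$.** It has the same homogeneous components as $D_5$. So its universal group is $G_{D_5}\cong G_{D_5'}\oplus\mathbb Z_2$. An automorphism of its pattern induces one of the pattern of $D_5$, which lifts.

**The models $\mathrm{Br}_0,\mathrm{Br}_\iota$.** Let $M_0$ be the support of the coordinate algebra, so that $|G_T|=4|M_0|$. Let $f(g)$ be the class of $[g]$ in $U/\langle[\sigma]\rangle$. The multiplication gives
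$$f(-g)=-f(g),\qquad f(2\lambda_i)=2f(\lambda_i),\qquad f(g_1)+f(g_2)+f(g_3)=0,$$
the last whenever $g_i\in\lambda_i+M_0$ and $\sum g_i=0$.

The last relation shows that $\varphi(\mu)=f(\lambda_i+\mu)-f(\lambda_i)$ is independent of $i$ and is a homomorphism on $M_0/\langle\sigma\rangle$. The first gives $2f(\lambda_i)\in\operatorname{im}\varphi$. Since $\operatorname{im}\varphi$, $f(\lambda_1)$ and $f(\lambda_2)$ generate the quotient, $|U|\le4|M_0|$. So $U=G_T$.

**Pull-backs and hermitian tori.** The map $\gamma\mapsto[\gamma]$ embeds $\ker p$ in $U(p^*T)$, with quotient $U(T)$. Hence $U(p^*T)\cong G\times_{G_T}U(T)$, which gives the stated groups.

In a hermitian torus, a pair $(g,h)\in S\times S$ lies in $P$ exactly when $g$, $h$ or $g+h$ lies in $M$. This gives the stated presentation, with $u_i=[\rho_i]$. ∎

**Lemma 5.** *In $\mathrm{Br}_\iota$, the elements $x=1[23]$, $y=1[31]$, $z=v[23]$ satisfy $z(xy)=-\iota\,x(zy)\neq0$.*

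*Proof.* The values of $h$ involved are all zero. So $z(xy)=\psi z\times(x\times y)$ and $x(zy)=\psi x\times(z\times y)$. Writing $c^\dagger$ for octonion conjugation, we have
$$c[23]\times(a[23]\times1[31])=(c^\dagger a)[31].$$
Hence $x(zy)=(v_2v_3)v\,[31]$ and $z(xy)=\iota(v_2v)v_3\,[31]$. Since $v$ and $v_3$ anticommute, alternativity gives $(v_2v)v_3=-(v_2v_3)v$. ∎

The components are one-dimensional, so this ratio depends only on the three degrees. Thus $p^*\mathrm{Br}_\iota\not\cong p^*\mathrm{Br}_{-\iota}$, although their patterns agree. Also, an $F$-torus that becomes $p^*\mathrm{Br}_\iota$ over $\bar F$ has $\iota\in F$.

## 5. Proof of Theorem A

### Part (b)

Let $A,A'$ be standard tori over $\bar F$ with the same pattern. Put $L=\langle S_-\rangle$.

**A hermitian torus cannot have the pattern of $p^*T$.** Suppose it does, and note that $L\subset M$.

If $T=O_k$, then $L=G$. But $\beta(u,v)=-1$ for all distinct nonzero $u,v\in\mathbb Z_2^3$, so $\beta$ is not bimultiplicative.

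In the other models, $0$ and $\sigma$ are the only degrees $g$ with $(g,h)\in P$ for all $h\in S$. Indeed, their geometries are not stars; see [AFY, Corollary 8.4(c)]. Every element of $M$ has this property, so $M=L$. Then $XX\subset B$ contradicts $\diamond\neq0$.

**Both tori are pull-backs.** Let $A=p^*T$ and $A'=p'^*T'$. By (3), $\ker p=\ker p'$. The table then gives $T=T'$, up to the sign of $\iota$. Also $p'=\alpha p$ for an automorphism $\alpha$ of the pattern.

For $O_k$, $D_n$ and $D_5'$, Lemma 4 gives $A\cong A'$. For the two remaining models, (F2) and Lemma 1 show that $\alpha^*T'$ is isomorphic to $\mathrm{Br}_0$, or to one of $\mathrm{Br}_{\pm\iota}$, respectively. Lemma 5 gives the remaining assertions about $\mathrm{Br}_\iota$.

**Both tori are hermitian**, over $M$ and $M'$. By Lemma 2 it suffices to find one subgroup over which both are hermitian.

If $P\ne S\times S$, then $M$ and $M'$ both equal $\{g:(g,h)\in P\text{ for all }h\in S\}$. So assume $P=S\times S$. Then $S=G$, and $M,M'$ have index at most $2$. Suppose $M\neq M'$, and without loss of generality $M\neq L$.

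For $m\in M\setminus L$ and $l\in L$ we have $\varepsilon(m)=\varepsilon(m+l)=1$, so
$$\beta(m,l)=\varepsilon(l).$$
Thus $\varepsilon|_L$ is a nontrivial character; call its kernel $\Gamma$. If $m,m'\in M\setminus L$, then $\beta(m-m',L)=1$, and hence $m-m'\in L$. So $[M:L]=2$ and $2M\subset\Gamma$. Moreover, $A^\Gamma$ is central.

If $M'=L$, then $M=G$. In this case $A$ is associative and $A^L$ is commutative. By (2), $A$ is also hermitian over $L$, and we are done.

Otherwise the same conclusions hold for $M'$, and $G/\Gamma\cong\mathbb Z_2^3$. By Lemma 1 we may assume $\Gamma=0$ and $S_-=\{\sigma\}$. It is enough to find one $\mathbb Z_2^3$-torus with this pattern that is hermitian over all three planes containing $\sigma$.

Take the subalgebra of $D_4$ with support $\ell\oplus\langle\sigma\rangle$, where $\ell\subset V_4$ is a totally singular plane. It has the required pattern. By Proposition 3 and the table, it is hermitian. The subgroup over which it is hermitian has index at most $2$, and by the argument above has order at most $4$. So that subgroup is one of the three planes. By Witt's theorem and Lemma 4, automorphisms of $D_4$ permute these planes transitively. This proves (b).

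### Parts (a) and (c)

This step is the usual twisting argument; compare [E]. Let $A$ be a torus over $F$ with $A_-\ne0$. By Proposition 3 and Lemma 5, $A\otimes\bar F\cong A_0\otimes\bar F$ for a standard torus $A_0$ defined over $F$.

Now let $A_0$ be any torus. A graded $F$-form of the vector space $A_0\otimes\bar F$ has the shape $\bigoplus d(g)A_0^g$, with $d(g)\in\bar F^\times/F^\times$. It is a subalgebra exactly when $d(g)d(h)=d(g+h)$ on $P$, that is, when $d$ defines a homomorphism on $U$. It is then a torus, because $d(-g)=d(g)^{-1}$. This proves (a).

Two such forms are isomorphic exactly when a graded automorphism of $A_0\otimes\bar F$ carries one to the other. These automorphisms form the group $\operatorname{Hom}(U,\bar F^\times)$. Since $\bar F^\times$ is divisible, the sequence
$$\operatorname{Hom}(U,\bar F^\times)\to\operatorname{Hom}(U,\bar F^\times/F^\times)\to\operatorname{Ext}(U,F^\times)\to0$$
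is exact. Together with Lemma 4, this proves (c). ∎

## 6. Simple algebras of arbitrary dimension

From now on $\operatorname{char}F$ is $0$ or $>7$. We use the following case of Zelmanov's theorem.

**Theorem** ([Z, Theorem 1]). *A simple Lie algebra $\bigoplus_{i=-2}^2\mathcal L_i$ with nontrivial $\mathbb Z$-grading is isomorphic to one of the following:*

1. *$[R,R]$ modulo its centre, for a simple associative algebra $R$;*
2. *$[\mathfrak k,\mathfrak k]$ modulo its centre, where $\mathfrak k$ is the space of skew elements of a simple associative algebra with involution;*
3. *the Tits–Kantor–Koecher algebra of the Jordan algebra of a symmetric bilinear form;*
4. *an algebra of type $G_2,F_4,E_6,E_7,E_8$ or $D_4$.*

Here $R$ need not be unital. Cases 1–3 all have the form of case 2 if we only require that $R$ have no proper nonzero ideal stable under the involution. In case 1 use $R\oplus R^{\rm op}$. In case 3 the Lie algebra is finitary orthogonal, so use the adjointable operators of finite rank; see also [Hen].

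**Proposition 6.** *A simple structurable algebra with $A_-\neq0$ and of dimension $>64$ over its centre has a hermitian decomposition.*

*Proof.* The centre is a field, which we take as the base field.

**Step 1. A derived product.** In any algebra with involution put
$$x\odot z=V_{x,1}z=xz+z(x-\bar x).$$
The product $\odot$ and the element $1$ determine the algebra with involution, by the formulas
$$\begin{gathered}\bar x=2x-x\odot1,\qquad xz=x\odot z\quad(x\in A_+),\\ 3xz=2\,z\odot x-x\odot z\quad(x,z\in A_-).\end{gathered}\tag{4}$$
The remaining products are obtained by applying the involution.

**Step 2. The Lie algebra.** Kantor's construction [A2] gives a Lie algebra $\mathcal L=\bigoplus_{i=-2}^2\mathcal L_i$ with these properties:

- $\mathcal L_{\pm1}=\{x_\pm:x\in A\}$ are copies of $A$, and $\mathcal L_{\pm2}$ are copies of $A_-$.
- $\mathcal L_0$ is spanned by the operators $[x_+,y_-]=V_{x,y}$, acting naturally and faithfully on $\mathcal L_1$.
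- The copy of $s\in A_-$ in $\mathcal L_{\pm2}$ sends $x_\mp$ to $(sx)_\pm$.

Put $e=1_+$, $f=1_-$ and $h=[e,f]$. Then $\operatorname{ad}h$ acts as $i$ on $\mathcal L_i$, and
$$[[x_+,f],z_+]=(x\odot z)_+.$$

A nonzero ideal of $\mathcal L$ is graded. It meets $\mathcal L_1$, by the properties above and because $[[e,y_-],e]=(2\bar y-y)_+$. By (4), its intersection with $\mathcal L_1$ is an ideal of $A$. So it contains $e$ and $h$, and therefore equals $\mathcal L$.

A centroid element of $\mathcal L$ preserves $\mathcal L_1$, and by (4) it acts there as an element of $Z(A)$. So $\mathcal L$ is central simple.

The map $x\mapsto V_{x,1}$ is injective, so $\dim\mathcal L\ge3\dim A>192$. In case 4 of Zelmanov's theorem this leaves only $E_8$. There, over an algebraic closure, the grading assigns nonnegative degrees to the simple roots, and the highest root has degree $2$. The coefficients of the highest root are $2,3,4,6,5,4,3,2$. So one of the two simple roots with coefficient $2$ has degree $1$, and the others have degree $0$. These gradings have $\dim\mathcal L_1=64$ and $56$, which is excluded.

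Hence $\mathcal L\cong N/Z(N)$, where $N=[\mathfrak k,\mathfrak k]$ and $\mathfrak k$ is the space of skew elements of a $*$-simple associative algebra $(R,*)$.

Lift $h$ to $N$. For $i=\pm1,\pm2$, the $i$-eigenspace $N_i$ of its adjoint action maps bijectively to $\mathcal L_i$, and there are no other nonzero eigenvalues. Lift $e,f$ to $N_{\pm1}$. We may take $h=[e,f]$ as the lift, since this changes it by a central element of $N$.

For $i\neq0$, the eigenspace $\mathfrak k_i$ of $\operatorname{ad}h$ lies in $[h,\mathfrak k]\subset N$, so $\mathfrak k_i=N_i$. Our assumption on the characteristic now gives
$$\mathfrak k_3=\mathfrak k_{\pm1/2}=\mathfrak k_{\pm3/2}=0.$$
In particular $e^3=0$.

**Step 3. The element $h$ is diagonalizable.** This is a case of a lemma of Jacobson on $\mathfrak{sl}_2$-triples; we include a proof. Work in the unital hull $R^1$, with $H=2h$ and $f'=2f$. For any polynomial $g$,
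$$[e^n,f']=ne^{n-1}(H+n-1),\qquad g(H)f'=f'g(H-2).$$
So $e^ng(H)=0$ implies $e^{n-1}(H+n-1)g_1(H)=0$, where $g_1=\operatorname{lcm}(g(t),g(t-2))$ and $n\le3$. Starting from $e^3=0$, we obtain
$$H^2(H^2-1)(H^2-4)=0.$$

Suppose $v\in R^1$ and $H^2v=0$. Since $\pm2$ are simple roots and $\pm4$ are not roots,
$$(H-2)ev=(H+2)f'v=0,\qquad e^2v=f'^2v=0.$$
So $e$, $f'$ and $H$ all kill $Hv$, and hence so does the Casimir element $H^2+2H+4f'e$. But the Casimir element acts as $8$ on $ev$ and on $f'v$, and therefore on $Hv=ef'v-f'ev$. Thus $Hv=0$.

Consequently $H(H^2-1)(H^2-4)=0$. Write $h=\sum ip_i$, with orthogonal idempotents $p_i$ of sum $1$, where $i=0,\pm\frac12,\pm1$. Then $p_i^*=p_{-i}$, and $p_i\in R$ for $i\ne0$.

If $u\in p_iRp_j$ and $i-j\in\{\pm\frac12,\pm\frac32\}$, then $u-u^*\in\mathfrak k_{i-j}=0$. The elements $u$ and $u^*$ lie in different Peirce spaces, so $u=0$. Hence $p_{1/2}+p_{-1/2}$ is a central symmetric idempotent of $R$. It is not an identity element, because $\mathfrak k_2\ne0$. By $*$-simplicity it is zero. So $h=p_1-p_{-1}$.

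**Step 4. Recovering $A$.** We now have $\mathfrak k_1=\{u-u^*:u\in p_1Rp_0\}$, and similarly for $\mathfrak k_{-1}$. Write $e=a-a^*$ and $f=b-b^*$, with $a\in p_1Rp_0$ and $b\in p_0Rp_1$. Comparing Peirce components in $[e,f]=h$ gives
$$ab=p_1,\qquad ba=(ba)^*.$$
So $\epsilon=ba$ is a symmetric idempotent in $p_0Rp_0$. Put
$$B=\epsilon R\epsilon,\qquad X=\epsilon R(p_0-\epsilon),\qquad k(x,y)=-xy^*.$$

The map $\Phi(u)=au-(au)^*$ is a bijection from $B\oplus X=\epsilon Rp_0$ to $\mathfrak k_1$, and $\Phi(\epsilon)=e$. Multiplying out gives
$$[\Phi(u),f]=aub-(aub)^*+u^*-u,$$
$$[[\Phi(u),f],\Phi(w)]=\Phi(uw+wu-wu^*).$$
For $u=c+x$ and $w=d+z$, with $c,d\in B$ and $x,z\in X$, we have
$$uw+wu-wu^*=\bigl(cd+dc-dc^*+k(z,x)\bigr)+(cz+dx).$$
This is exactly $u\odot w$ in the algebra (1) of $k$. So $\Phi$ gives a bijection from that algebra to $A$ which preserves $1$ and $\odot$. By Step 1, it is an isomorphism. ∎

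## 7. Proof of Theorem B

**Lemma 7.** *Let $A=B\oplus X$ be a graded hermitian decomposition with $B_-\neq0$. Then $A$ is graded-simple if and only if $B$ is graded-simple and $k$ is nondegenerate.*

*Proof.* For a graded ideal $I$ of $B$, the space $I\oplus I\cdot X$ is a graded ideal of $A$. So is the radical of $k$. This proves necessity.

Conversely, let $I$ be a proper graded ideal of $A$. Then $I\cap B=0$, so $I\subset A_+$. Let $u=b+x\in I$ be homogeneous. For $c\in B$ the element $cu$ is symmetric, so $cb=b\bar c$. Hence $Bb=bB$ is a graded ideal, and $[c,d]b=0$ for all $c,d\in B$.

If $b\ne0$, then $b$ is invertible. Then $B$ is commutative with trivial involution, a contradiction. So $I\subset X$ and $IX\subset I\cap B=0$. Nondegeneracy gives $I=0$. ∎

We next show that the decomposition in Proposition 6 is given by identities. An *operation* is a multilinear expression in the product and the involution. A *rule* assigns a subspace $\mathcal Y(A)$ to every algebra $A$ in one of two ways:

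- as the span of the values of a fixed set of operations; or
- as $\{a:\omega(a,A,\dots,A)=0\}$, for all $\omega$ in a fixed set of operations.

For example, the centre is given by a rule.

**Lemma 8.** *For $A=B\oplus X$ as in Proposition 6, there are rules with $B=\mathcal B(A)$ and $X=\mathcal X(A)$.*

*Proof.* By Lemma 7, $B$ is simple as an algebra with involution and $k$ is nondegenerate.

Unless $B$ is a quaternion algebra with orthogonal involution, it is spanned by products of skew elements. This is clear if $B$ has a central skew unit, or is a quaternion algebra with canonical involution. In the remaining cases $B$ is a simple ring of dimension $>4$ over its centre, and the assertion is Herstein's theorem [Her, Theorem 2.2].

**Case 1: $B$ is spanned by products of skew elements.** Since $A_-=B_-$, this is a rule for $B$. We claim that
$$X=\{a:as+sa=0\text{ for all }s\in A_-\}.$$
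By (1), $X$ is contained in the right side. So it suffices to show that the intersection $I$ of the right side with $B$ is zero.

Suppose $I\neq0$. Then the ideal $BI=IB$ equals $B$. For $s,t\in B_-$, elements of $I$ both commute and anticommute with $[s,t]$. So $I[s,t]=0$, and hence $[s,t]=0$. Thus $B$ is commutative, which gives $IB_-=0$. Then $B_-=0$, a contradiction.

**Case 2: $B$ is a quaternion algebra with orthogonal involution.** Let $K$ be its centre, so $B_-=Ks$. The field $K$ is central in $A$, so $\dim_KX>60$. For $b\in B$, $c,d\in B_+$ and $x,y,z\in X$, formula (1) gives
$$[L_x,L_c]=0,\qquad[L_c,L_d]b=[c,d]b,\qquad[L_x,L_y]b=b[x,y],$$
$$[L_x,L_y]z=k(z,y)\cdot x-k(z,x)\cdot y.$$
So the operators $[L_u,L_w]$ with $u,w\in A_+$ preserve $B$ and $X$. Their restrictions to $B$ lie in $KL_s+KR_s$, and so commute. Let $\mathfrak d$ be the span of the commutators of these operators. Then $\mathfrak dB=0$ and $\mathfrak dX\subset X$.

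Over $\bar K$, the algebra $B$ is $M_2(\bar K)$ with the transpose. Also $X=Y\oplus Y$ for a nondegenerate quadratic space $Y$, with $k(x,y)_{ij}=\langle x_i,y_j\rangle$. On $X$, the operators $[L_x,L_y]$ span the finitary orthogonal Lie algebra of $Y$, acting diagonally.

This Lie algebra is perfect, and it acts irreducibly and nontrivially on $Y$. Hence $X=\mathfrak dA$ and $B=\{a:\mathfrak da=0\}$. Both descriptions are rules. ∎

*Proof of Theorem B.* We embed a pull-back of $A$ in a simple algebra of Malcev–Neumann series.

Choose a surjection $\pi:\Lambda\to G$ from a free abelian group, and make $\Lambda$ a totally ordered group. Let $\widehat A$ consist of the series
$$\sum_\lambda a_\lambda t^\lambda,\qquad a_\lambda\in A^{\pi\lambda},$$
with well-ordered support. It is structurable, because the defining identity is multilinear.

**The algebra $\widehat A$ is simple.** Let $u\neq0$ lie in an ideal, with lowest term $at^\lambda$. By graded simplicity, $1=m(a)$ for some operator $m$ of degree $-\pi\lambda$. Here $m$ is a sum of words in the involution and in multiplications by homogeneous elements.

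Lift each word to an operator of degree $-\lambda$, using a factor $t^\kappa$ with $\kappa\in\ker\pi$ if needed. Applying the sum to $u$ shows that the ideal contains $1+n$, where $n$ has positive support. By Neumann's lemma on well-ordered sets, $L_{1+n}$ has the inverse $\sum_j(-L_n)^j$. So the ideal is $\widehat A$.

**Rules descend.** Let $\mathcal Y$ be a rule. Then $\mathcal Y(A)$ is graded, and:

- the coefficients of an element of $\mathcal Y(\widehat A)$ lie in $\mathcal Y(A)$;
- if $a\in\mathcal Y(A)\cap A^{\pi\lambda}$, then $at^\lambda\in\mathcal Y(\widehat A)$.

For a span of values, the first statement follows by expanding. The second follows by lifting the degrees of homogeneous arguments so that they sum to $\lambda$. For a common kernel, the first follows by testing on monomials, and the second by expanding.

Suppose $\widehat A$ has dimension $>64$ over its centre. By Proposition 6 and Lemma 8, it has a hermitian decomposition $\mathcal B(\widehat A)\oplus\mathcal X(\widehat A)$. Taking coefficients gives $A=\mathcal B(A)+\mathcal X(A)$. Passing to monomials shows that this sum is direct, that $\mathcal B(A)$ is an associative subalgebra, and that (2) holds. By Lemma 7, we are in case (i).

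Suppose instead that the dimension is at most $64$. Nonzero homogeneous elements of $Z(A)$ are invertible, so $A$ has a homogeneous $Z(A)$-basis $(a_i)$. Lift it to monomials $a_it^{\lambda_i}$.

The field $Z(\widehat A)$ consists of the series with coefficients in $Z(A)$. Comparing coefficients shows that the monomials $a_it^{\lambda_i}$ are independent over this field. So there are at most $64$ of them. They then span $\widehat A$, and
$$\widehat A\cong\pi^*A\otimes_{Z(\pi^*A)}Z(\widehat A).$$
This is case (ii).

The converse in (i) is Lemma 7. Finally, $O_3$ is graded-simple of rank $64$. It is nonassociative and generated by its skew elements, so it has no hermitian decomposition. Hence the bound is sharp. ∎
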